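\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\hL{\mathcal{L}}
\def\ff{\mathbb{F}}
\def\qq{\mathbb{Q}}

\DeclareMathOperator{\PG}{\mathsf{PG}}
\DeclareMathOperator{\ch}{\mathsf{char}}
\DeclareMathOperator{\trdeg}{\mathsf{trdeg}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{not*}{Notation}

\begin{document}

\title{Higgledy-piggledy lines and their piercing points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this article, we give a short proof of the theorem of Fancsali and Sziklai that any $2d-1$ `diverted tangents' of the moment curve in $\PG(d,\ff)$ meet every hyperplane in a spanning set. We write down the point where such a line pierces the hyperplane, and observe that $d$ of its co-ordinates are polynomials of distinct degrees. The argument works in every characteristic and for every way of diverting the tangents. Using the same points, we also reprove the two accompanying lower bounds: $\lfloor 1.5d\rfloor$ lines are needed if $|\ff|\ge d$, and $2d-1$ lines are needed if $\ff$ is algebraically closed.
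\end{abstract}

\section{Introduction}

Fancsali and Sziklai~\cite{FS}, following a suggestion of H\'eger, Patk\'os and Tak\'ats~\cite{HPT}, ask how few lines of a projective space can have the property below. Throughout, $\ff$ is a field and $d\ge2$.

\begin{defi}[Generator set of lines]
We call a set $\hL$ of lines of $\PG(d,\ff)$ a \emph{generator set}, and say that its lines are in \emph{higgledy-piggledy position}, if $\Pi\cap\bigcup\hL$ spans $\Pi$ for every hyperplane $\Pi$.
\end{defi}

Their main theorem~\cite[Theorem~24]{FS} says that if $|\ff|\ge2d-1$, then any $2d-1$ diverted tangents of the moment curve form a generator set. They complement it with two lower bounds. A generator set has at least $d+\lfloor d/2\rfloor$ lines if the field has at least that many elements~\cite[Theorem~14]{FS}, and at least $2d-1$ lines if the field is algebraically closed~\cite[Theorem~26]{FS}.

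The earlier proofs known to us, for this construction and its relatives, are indirect. They exclude a subspace of co-dimension two meeting all the lines, by means of either the Pl\"ucker relations or a Wronskian determinant. We check the definition directly, by exhibiting points that span a given hyperplane. This is Theorem~\ref{thm:main}. Its proof needs only formula~\eqref{eq:pierce} and the fact that a nonzero polynomial has no more roots than its degree.

The lower bounds are Theorems~\ref{thm:lower} and~\ref{thm:closed}. We include them so that the whole result, with its sharpness, is proved without Grassmann varieties. Section~\ref{sec:earlier} compares the proofs with the earlier ones and says which ideas are borrowed.

\section{Lines piercing a hyperplane}

\begin{not*}
The standard basis of $\ff^{d+1}$ is $e_0,\dots,e_d$, and $\langle c|v\rangle=\sum_{i=0}^d c_iv_i$. Every hyperplane has the form $c^\bot=\{v:\langle c|v\rangle=0\}$ with $c\neq0$. As a vector space it has dimension $d$.
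\end{not*}

\subsection{Piercing points and piercing vectors}

\begin{defi}[Piercing point, piercing vector]
A line $\ell$ \emph{pierces} the hyperplane $\Pi=c^\bot$ if $\ell\not\subseteq\Pi$. Their unique common point is then the \emph{piercing point}. For any line $\ell$ with a fixed basis $a,b$, the \emph{piercing vector} is
\begin{equation}\label{eq:pierce}
P_\ell(c)=\langle c|a\rangle\, b-\langle c|b\rangle\, a.
\end{equation}
\end{defi}

This vector is a combination of $a$ and $b$, and $\langle c|P_\ell(c)\rangle=0$. It is zero if $\ell\subseteq\Pi$, and otherwise it represents the piercing point. Thus, if the piercing vectors of the lines of $\hL$ span $c^\bot$ for every $c\ne0$, then $\hL$ is a generator set.

\begin{rem}\label{rem:transversal}
A hyperplane $H$ of $\Pi$ meets every line lying in $\Pi$, and it meets a piercing line exactly when it contains the piercing point. So every hyperplane is spanned by its piercing points if and only if no subspace of co-dimension two meets all lines of $\hL$. Our proofs do not use this equivalence, but it turns Theorems~\ref{thm:main} and~\ref{thm:closed} into the statements of~\cite{FS} about such subspaces.
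\end{rem}

\subsection{Lower bound over fields with at least $d$ elements}

The next lemma is the pencil argument of~\cite[Lemma~12]{FS}, except that only the piercing lines are counted. Lia and Van de Voorde count in the same way in~\cite[Lemma~2.1]{LV}.

\begin{lem}\label{lem:pencil}
Let $\hL$ be a finite generator set, and let the hyperplane $\Pi$ be pierced by fewer than $|\ff|$ of its lines. Then the piercing points span $\Pi$.
\end{lem}
\begin{proof}
Suppose that they lie in a hyperplane $H$ of $\Pi$. Then each piercing line spans a hyperplane together with $H$, and the other lines lie in $\Pi$. Besides $\Pi$, there are $|\ff|$ hyperplanes through $H$, so one of them, $\Pi'$, is not spanned by $H$ and a piercing line. Every line of $\hL$ lies in a hyperplane through $H$ different from $\Pi'$. Hence $\Pi'\cap\bigcup\hL\subseteq H$, a contradiction.
\end{proof}

\begin{thm}[Lower bound]\label{thm:lower}
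If $|\ff|\ge d$, then every generator set $\hL$ in $\PG(d,\ff)$ has at least $d+\lfloor d/2\rfloor$ lines.
\end{thm}
\begin{proof}
We may assume that $\hL$ is finite. Fewer than $d$ points cannot span a hyperplane, so by Lemma~\ref{lem:pencil} every hyperplane is pierced by at least $d$ lines of $\hL$. Choose $\lfloor d/2\rfloor$ lines of $\hL$. They lie in a common hyperplane, and $d$ further lines pierce it.
\end{proof}

That the hypothesis $|\ff|\ge d$ suffices here was shown by H\'eger and Nagy~\cite{HN}, using Jamison's theorem on affine blocking sets.

\section{Piercing vectors as polynomials}

We use formula~\eqref{eq:pierce} twice. For the construction, we fix the hyperplane and let the line vary. For its sharpness, we fix the lines and let the hyperplane vary.

\subsection{The moment curve and its diverted tangents}

\begin{defi}[Diverted tangents~\cite{FS}]
Fix an injection $\varphi:\{0,\dots,d\}\to\ff$ with $\varphi(0)=0$ and $\varphi(1)=1$. For $t\in\ff$, the \emph{diverted tangent} $\ell_t$ is the line with basis
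\begin{equation*}
a(t)=(1,t,t^2,\dots,t^d),\qquad b(t)=(0,1,\varphi(2)t,\dots,\varphi(d)t^{d-1}).
\end{equation*}
\end{defi}

Such a $\varphi$ exists if $|\ff|\ge2d-1$, since $2d-1\ge d+1$. Distinct parameters give distinct lines, because $b(t)$ is the only point of $\ell_t$ in $e_0^\bot$, and $\varphi(2)\ne0$. If $\ch\ff=0$ or $\ch\ff>d$, the choice $\varphi(j)=j$ gives the ordinary tangents of the moment curve $a(t)$.

\begin{ex}[In dimension three]
Take $\ff=\qq$, $\varphi(j)=j$ and $c=(1,0,1,0)$. The piercing vector of $\ell_t$ is
\begin{equation*}
(-2t,\ 1-t^2,\ 2t,\ 3t^2+t^4).
\end{equation*}
It has co-ordinates of degrees $1$, $2$ and $4$. No nontrivial combination of these three has five roots, so any five piercing points span the plane $c^\bot$.
\end{ex}

The general case is the same.

\begin{thm}[Fancsali--Sziklai]\label{thm:main}
Let $|\ff|\ge2d-1$. For every $\varphi$ and all distinct $t_1,\dots,t_{2d-1}\in\ff$, the lines $\ell_{t_1},\dots,\ell_{t_{2d-1}}$ form a generator set. In fact, every hyperplane is spanned by its piercing points.
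\end{thm}
\begin{proof}
Let $c^\bot$ be a hyperplane, and let $m$ be the largest index with $c_m\ne0$. By~\eqref{eq:pierce}, the piercing vector of $\ell_t$ is $\big(p_0(t),\dots,p_d(t)\big)$, where
\begin{equation}\label{eq:coord}
p_j(X)=\sum_{i\ne j}c_i\big(\varphi(j)-\varphi(i)\big)X^{i+j-1}.
\end{equation}
For $j\ne m$ we have $\varphi(j)\ne\varphi(m)$, so $\deg p_j=m+j-1\le2d-2$. These $d$ degrees are distinct. Hence a nontrivial linear combination of the $p_j$ with $j\neq m$ is a nonzero polynomial of degree at most $2d-2$, and cannot vanish at all of $t_1,\dots,t_{2d-1}$. So the matrix $\big(p_j(t_k)\big)_{k,j}$ has $d$ independent columns, and therefore $d$ independent rows. Its rows are the piercing vectors, which thus span $c^\bot$.
\end{proof}

\begin{rem}[The tangent at infinity]
The line $\ell_\infty$ spanned by $e_{d-1}$ and $e_d$ may replace $\ell_{t_{2d-1}}$. As the last row of the matrix, take the coefficients of $X^{2d-2}$ in $p_0,\dots,p_d$. By~\eqref{eq:coord}, this row is $\big(\varphi(d)-\varphi(d-1)\big)(c_{d-1}e_d-c_de_{d-1})$, a nonzero scalar times the piercing vector of $\ell_\infty$. A polynomial of degree at most $2d-2$ with $2d-2$ roots and no $X^{2d-2}$ term is zero, so the proof goes through.
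\end{rem}

\subsection{Sharpness over algebraically closed fields}

In this subsection $\ff$ is algebraically closed. We use the notion of transcendence degree~\cite[Chapter~VIII, \S1]{Lang} and the following form of Hilbert's Nullstellensatz~\cite[Chapter~IX, \S1]{Lang}: \emph{if some polynomials in $\ff[x_0,\dots,x_d]$ have no common zero in $\ff^{d+1}\setminus\{0\}$, then, for some $N$, the ideal they generate contains all monomials of degree $N$.}

Let $x=(x_0,\dots,x_d)$ be a vector of indeterminates. Given $n$ lines, write $P_1(x),\dots,P_n(x)$ for their piercing vectors. The co-ordinates of these vectors are linear forms in $x$.

\begin{lem}\label{lem:null}
Suppose that $P_1(c),\dots,P_n(c)$ span $c^\bot$ for every nonzero $c\in\ff^{d+1}$. Then there is an $N$ such that, for all $i,j$ and every monomial $\mu$ of degree $N$,
\begin{equation}\label{eq:null}
\mu(x)\,(x_ie_j-x_je_i)=\sum_{k=1}^n h_k(x)P_k(x)
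\end{equation}
for some forms $h_k$ of degree $N$ (possibly zero, and depending on $i,j,\mu$).
\end{lem}
\begin{proof}
Put $w=x_ie_j-x_je_i$, and consider the $d\times d$ minors of the matrix with rows $P_k(x)$. If such a minor $\Delta$ is a nonzero polynomial, then the $d$ rows involved form a basis of $x^\bot$ over the field $\ff(x)$. Since $w\in x^\bot$, Cramer's rule expresses $\Delta w$ as a combination of these rows with polynomial coefficients.

By hypothesis, the minors have no common zero $c\ne0$. So, for some $N$, every monomial $\mu$ of degree $N$ lies in the ideal they generate, and $\mu w$ is also a combination of the $P_k(x)$ with polynomial coefficients. The terms of degree $N+1$ in this identity give~\eqref{eq:null}.
\end{proof}

\begin{thm}[Sharpness]\label{thm:closed}
Let $\ff$ be algebraically closed. If $n$ lines of $\PG(d,\ff)$ pierce every hyperplane in a spanning set of points, then $n\ge2d-1$.
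\end{thm}
\begin{proof}
Let $E=\ff(u_2,\dots,u_d,v_1,\dots,v_d)$ be the field of rational functions in $2d-1$ indeterminates, and put
\begin{equation*}
u=(1,0,u_2,\dots,u_d),\qquad v=(0,v_1,\dots,v_d),\qquad z_{ij}=u_iv_j-u_jv_i.
\end{equation*}
Let $B_k=\langle v|P_k(u)\rangle$ and $K=\ff(B_1,\dots,B_n)\subseteq E$. Fix $i$ and $j$. Substituting $x=u$ in~\eqref{eq:null} and taking the scalar product with $v$, we get
\begin{equation*}
z_{ij}\,\mu(u)=\sum_{k=1}^nB_k\,h_k(u).
\end{equation*}
The right-hand side is a $K$-linear combination of the values at $u$ of the monomials of degree $N$. The vector of these values is nonzero, as $x_0^N$ takes the value $1$. It is therefore an eigenvector, with eigenvalue $z_{ij}$, of a square matrix over $K$. So $z_{ij}$ is algebraic over $K$.

Since $v_j=z_{0j}$ and $u_j=z_{j1}/z_{01}$, the whole field $E$ is algebraic over $K$. Thus $2d-1=\trdeg_\ff E=\trdeg_\ff K\le n$.
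\end{proof}

\begin{cor}
If $\ff$ is algebraically closed, then the smallest generator sets in $\PG(d,\ff)$ have exactly $2d-1$ lines.
\end{cor}
\begin{proof}
The field is infinite, so by Lemma~\ref{lem:pencil} every finite generator set satisfies the hypothesis of Theorem~\ref{thm:closed}. Theorem~\ref{thm:main} attains the bound.
\end{proof}

\section{The earlier proofs}\label{sec:earlier}

\subsection{Relation to the Pl\"ucker co-ordinates of~\cite{FS}}

Fancsali and Sziklai suppose that a subspace of co-dimension two meets $2d-1$ diverted tangents. Counting roots gives $2d-1$ linear equations for its Pl\"ucker co-ordinates. Two inductions, which combine these equations with the quadratic Pl\"ucker relations, then show that all the co-ordinates vanish. Their sequel~\cite{FS2} on subspaces of higher dimension also works with Pl\"ucker relations. We keep their lines and their count of roots. The rest is replaced by the equality $\deg p_j=m+j-1$.

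They deduce sharpness from two facts: the Grassmannian of lines is a projective variety of dimension $2d-2$, and such a variety meets every subspace of co-dimension $2d-2$. Our proof of Theorem~\ref{thm:closed} is longer than that deduction, but it assumes neither fact. Its ingredients are classical. The eigenvalue step is the determinant trick for integral dependence, and $u,v$ describe the usual chart on the cone over the Grassmannian.

\subsection{Relation to Wronskians}

The shortest earlier route to $2d-1$ higgledy-piggledy lines that we know goes through subspace designs and rank extractors. It has two versions.
\begin{itemize}
\item The Wronskian construction of Guruswami and Kopparty~\cite{GK}, with the improved degree bound of~\cite[Section~4]{FS}, handles the ordinary tangents in large characteristic. This is the case $\varphi(j)=j$.
\item The folded Wronskian of Forbes and Shpilka~\cite{FoS}, with the analysis of Forbes, Saptharishi and Shpilka~\cite{FSS}, handles the chords joining $a(t)$ to $a(\omega t)$, where $t\ne0$ and $\omega$ has multiplicative order greater than $d$. These chords are diverted tangents for $\varphi(j)=(\omega^j-1)/(\omega-1)$. See~\cite{FG}, and~\cite{GRSZ} for a recent account and an extension to function fields.
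\end{itemize}
For lines, both versions first pass to a subspace of co-dimension two, described by two independent polynomials $f,g$ of degree at most $d$. One then proves that a determinant formed from $f$ and $g$ is not identically zero. Finally, the obvious bound $2d$ on the number of its relevant roots is sharpened to $2d-2$, by changing the basis $f,g$ or by expanding the determinant.

Our argument is closely related, and the idea of looking at a leading term is familiar from these proofs. Indeed, if $f=\sum c_iX^i$ and $D$ is the linear map with $DX^j=\varphi(j)X^{j-1}$, then $p_j=f\cdot DX^j-X^j\cdot Df$. The saving is that there is only one unknown polynomial, its partners being monomials. So the passage to co-dimension two and the change of basis are not needed. Both the non-vanishing and the exact degree are read off from~\eqref{eq:coord}, for all $\varphi$ at once. On the other hand, Wronskians also yield strong subspace designs of higher rank, which we do not treat.

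\section{Open questions}

Theorem~\ref{thm:closed} fails over finite fields. Lia and Van de Voorde~\cite{LV} find generator sets of at most $2d-2$ lines in $\PG(d,q)$ when $d$ is odd and $q$ is large.

\paragraph{Open problem 1}
The question of~\cite{FS} about the smallest generator sets over fields that are not algebraically closed is untouched by our proofs. Is the bound of Theorem~\ref{thm:lower} attained in $\PG(d,q)$ for every $d$, once $q$ is large enough?

\paragraph{Open problem 2}
Theorem~\ref{thm:main} allows any injection $\varphi$ and any parameters $t_k$. How few diverted tangents suffice over a large finite field if these are chosen well?

\end{document}
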